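# Wigner negativity in the infinite square well: logarithmic laws for eigenstates, fractional revivals, and the collapsed phase

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the asymptotic size of the Wigner negativity, measured by $\mathcal N=\iint|P_W|\,dx\,dp$, for the infinite square well. For a moving wave packet of any smooth shape, made of about $N$ eigenstates, we prove a formula valid at every time. Apart from an explicit term due to contact with the walls, $\mathcal N=A\log q+O(1)$ at a resolved fractional revival with $q$ mini-packets, and $\mathcal N=A\log N+O(1)$ in the collapsed phase. The constant $A$ is smallest for Gaussian packets, where it equals $8(\pi+2)/\pi^3$. The same eigenstates with random phases give an expected negativity of order at least $\sqrt N$, so the collapsed state is far from random. We also obtain the corresponding law for energy eigenstates.

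## I. Introduction

A quantum state can be displayed in position and momentum at once through Wigner's distribution [1]. With $\hbar=1$, this is

$$P_W(x,p;t)=\frac1\pi\int\psi^*(x+y,t)\,\psi(x-y,t)\,e^{2ipy}\,dy. \tag{1}$$

Among pure states, only Gaussians make it non-negative [2]. A standard measure of the interference it contains [3] is

$$\mathcal N(t)=\iint|P_W(x,p;t)|\,dx\,dp, \tag{2}$$

and the volume of the negative part is $(\mathcal N-1)/2$.

Belloni, Doncheski, and Robinett [4] evaluated $P_W$ for the eigenstates of the infinite square well (ISW), and expressed it for wave packets as a double sum over eigenstates. They plotted it at low-order fractional revivals [5,6], where a packet splits into a few copies. They also plotted it at one time in the collapsed phase, which they likened to an incoherent superposition. They did not determine how much negativity develops.

The closest rigorous results on collapse that we know of are due to Trushechkin and Volovich [7] (see also Ref. [8]). They find the semiclassical limit of the Husimi function on all time scales. Theirs is a weak limit, which averages out the interference fringes and is uniform in position at every irrational multiple of the revival time. Number-theoretic features of wavefunctions and autocorrelation functions are treated in Refs. [9,10], and negativity during Kerr evolution in Ref. [11]. We know of no asymptotic law for the negativity of an ISW packet.

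Our purpose is to derive such a law. For a packet with mean quantum number $n_0$ and spread $N$, it reads

$$\mathcal N(t)=A\log q+B(t)\log\frac N\Lambda+D(t)\log\frac{n_0}N+\text{error}. \tag{3}$$

Here $q$ is the denominator of a rational approximation to $2t/T_{rev}$, and $q\le\Lambda\le N$. The constant $A$ and the bounded coefficients $B,D$ are explicit. Uniformly over all times, the error is $O(\sqrt{\log\log N})$ for Gaussian packets and $O(1)$ for compactly supported ones.

We start from two known ideas. Friesch, Marzoli, and Schleich [12] describe the well by a freely sheared array of mirror-image Wigner functions. Seidov [13] imposes hard walls by a convolution in momentum. The factor $4/\pi^2$ that appears throughout is the one in the classical Lebesgue constants [14]. The new work lies in controlling the cancellations among the terms of this representation, uniformly in time.

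Section II reviews the free Wigner function, and Sec. III gives the exact representation for the well. Section IV describes the resulting phase-space picture. Eigenstates are treated in Sec. V and wave packets in Sec. VI. Two longer arguments are placed in appendices.

## II. Review of the Wigner distribution for a packet and its mirror image

We set $\hbar=2m=1$ and $L=\pi$, which does not affect $\mathcal N$. For two functions on the line, let

$$W[u,v](x,p)=\frac1\pi\int u^*(x+y)\,v(x-y)\,e^{2ipy}\,dy .$$

Free evolution replaces $x$ by $x-2pt$ in this expression. We write $u_-(x)=u(-x)$.

Fix a normalized Schwartz function $f$ and a point $x_0\in(0,\pi)$. Our packet is

$$g(x)=\sqrt N\,f\big(N(x-x_0)\big)\,e^{in_0(x-x_0)},\qquad N\ge3,\quad n_0\ge N\log N. \tag{4}$$

The last condition is a quantitative form of the assumption $p_0\gg\Delta p_0$ used in Ref. [4].

For the odd combination $\tilde g=g-g_-$, a change of variables gives $W[\tilde g,\tilde g]=W_1+W_{-1}+W_0$, where

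$$\begin{aligned}
W_{\pm1}(X,p)&=W[f,f]\big(N(\pm X-x_0),\,(\pm p-n_0)/N\big),\\
W_0(X,p)&=-2\,\mathrm{Re}\left\{e^{2i(n_0X-px_0)}\,W[f_-,f](NX,\,p/N)\right\}.
\end{aligned} \tag{5}$$

These are two lumps and their interference term. The constant in Eqn. (3) will be

$$A=\frac4{\pi^2}\left(2\iint|W[f,f]|+\frac4\pi\iint|W[f_-,f]|\right). \tag{6}$$

For $f(u)=\pi^{-1/4}e^{-u^2/2}$, both Wigner functions in Eqn. (6) equal $\pi^{-1}e^{-u^2-v^2}$. Hence

$$A=A_G=\frac{8(\pi+2)}{\pi^3}\approx1.33. \tag{7}$$

Lieb's inequality [15] gives $\iint|W[u,v]|\ge1$ for normalized $u,v$, so $A\ge A_G$ for every shape.

Below, $\langle u\rangle=\sqrt{1+u^2}$, $\log_+u=\max(0,\log u)$, and $\|u\|$ is the distance from $u$ to the nearest integer. We write $X\lesssim X'$ for $X\le CX'$, and $\asymp$ for bounds in both directions. Unless indicated, constants depend only on $f$ and on any decay exponent displayed. In particular, they do not depend on $N$, $n_0$, or $t$.

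## III. Infinite square well results from the method of images

The eigenstates are $u_n=\sqrt{2/\pi}\sin nx$, with $E_n=n^2$ and $T_{rev}=2\pi$. We use the scaled time

$$\theta=t/\pi=2t/T_{rev}.$$

Let $g(x,t)$ be the freely evolved packet. The solution in the well is

$$\psi(x,t)=\varphi(x,t)-\varphi(-x,t),\qquad \varphi(x,t)=\sum_{m\in\mathbb Z}g(x-2\pi m,t). \tag{8}$$

Its expansion coefficients are $a_n=\int_{\mathbb R}u_ng\,dx$, as in Ref. [4]. Its norm tends to one faster than any power of $1/N$.

Insert $\psi=\sum_m\tilde g(x-2\pi m,t)$ into $\psi^*(x+y)\psi(x-y)$, and group the pairs of images $(m,m')$ by $j=m+m'$. Each group equals $\sum_m J(y+\pi j-2\pi m)$, where

$$J(y)=\tilde g^*(x-\pi j+y,t)\,\tilde g(x-\pi j-y,t).$$

Poisson summation in $m$ then gives

$$\psi^*(x+y)\psi(x-y)=\sum_\alpha w_\alpha(x)e^{-iky},\qquad
w_\alpha(x)=\frac{(-1)^{jk}}2\,W_\nu\!\left(x-kt-\pi j,\frac k2\right). \tag{9}$$

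Here $\alpha=(\nu,k,j)\in\{-1,0,1\}\times\mathbb Z^2$, and each $w_\alpha$ is real.

The walls restrict the integral in Eqn. (1) to $|y|\le\rho$, where $\rho=\min(x,\pi-x)$. Put $s=2p$ and define

$$S(u)=\frac{\sin\rho u}{\pi u},\qquad F[T](x,s)=\sum_\alpha w_\alpha(x)\,T(s-k)$$

for any kernel $T$. We then have, exactly,

$$P_W(x,s/2;t)=2F[S](x,s),\qquad \mathcal N(t)=\|F[S]\|_1, \tag{10}$$

where $\|F\|_1=\int_0^\pi dx\int_{\mathbb R}ds\,|F|$.

## IV. Phase-space picture of the infinite square well

We call each $\alpha$ a *source*, and the sources with a given $\nu$ a *family*. By Eqn. (5), for every $b$,

$$|w_\alpha|\lesssim(1+Q_\alpha)^{-b},\qquad
Q_\alpha=N^2(x-\nu x_0-kt-\pi j)^2+\frac{(k-2\nu n_0)^2}{4N^2}. \tag{11}$$

Thus there are effectively $O(N)$ sources in the well. Each has width $1/N$ in $x$ and moves rigidly at velocity $k$. On average, only $O(1)$ of them lie over a given $x$. The logarithms come from the $1/|u|$ tail of $S$, which the walls attach to each source.

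Put $\mu(x)=\sum_\alpha|w_\alpha|$ and $Y(x)=\sum_\alpha|w_\alpha|^{1/2}$. The sum over $j$ unfolds an integral over $[0,\pi]$ into one over the line. Equation (11) therefore gives

$$\mu\lesssim Y\lesssim N,\qquad \int_0^\pi Y\,dx\lesssim1,\qquad
\int_0^\pi\sum_\alpha|w_\alpha|\,|k-2\nu n_0|\,dx\lesssim N. \tag{12}$$

For $b\ge2$ we have $\int\langle u\rangle^{-b}\langle u-v\rangle^{-b}du\lesssim\langle v\rangle^{-b}$. Applying this in $x$, and its discrete version in $k$, gives

$$\sum_{k,j}\int_0^\pi|w_{\nu,k,j}\,w_{\nu,k+h,j+l}|^{1/2}\,dx
\lesssim\langle h/N\rangle^{-2}\,\langle N(h\theta+l)\rangle^{-b}. \tag{13}$$

The total weight of the sources is independent of time:

$$M=\int_0^\pi\mu\,dx=\frac12\sum_{\nu,k}\int_{\mathbb R}|W_\nu(X,k/2)|\,dX .$$

In $W_0$, freeze the envelope over each period of the fringes. The absolute value of the cosine is then replaced by its mean $2/\pi$, with total error $O(N/n_0)$. The remaining sums over $k$ are Riemann sums, with error $O(1/N)$. Hence

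$$\frac4{\pi^2}M=A+O(1/\log N). \tag{14}$$

We will divide the kernel according to the distance from a source. Choose a smooth even function $\chi$, non-increasing in $|u|$, equal to $1$ for $|u|\le1/4$ and to $0$ for $|u|\ge1/2$. For $1\le R\le R'\le\infty$, put

$$S_R(u)=S(u)\chi(u/R),\qquad
H_{R,R'}(u)=\frac{\chi(u/R')-\chi(u/R)}{\pi u},$$

$$S_{R,R'}(u)=S_{R'}(u)-S_R(u)=H_{R,R'}(u)\sin\rho u .$$

The following two facts are proved in Appendix A.

**Lemma 1.**

(i) We have $\int|S_R|\,du=\frac4{\pi^2}\log_+(R\rho)+O(1)$ and $\int|S_{R,R'}|\,du\le\log(R'/R)$.

(ii) For any set of sources and any center $s_0$, put

$$K=\sum w_\alpha e^{-ik\rho},\qquad T(s)=\mathrm{Im}(e^{is\rho}K)\,H_{R,R'}(s-s_0).$$

Then

$$\int\Big|\sum w_\alpha S_{R,R'}(s-k)-T(s)\Big|\,ds\lesssim\frac1R\sum|w_\alpha|\,|k-s_0|.$$

(iii) For $R'<\infty$,

$$\int|T|\,ds=|K|\left[\frac4{\pi^2}\log\frac{R'}R+O\Big(1+\log_+\frac1{R\rho}\Big)\right].$$

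We call $T$ the *tail* of the set. From far away, the set acts as one source with complex weight $K$.

**Lemma 2.**

(i) For any summable numbers $z_r$,

$$0\le\sum_r|z_r|-\Big|\sum_rz_r\Big|\le\sum_{r\ne r'}|z_rz_{r'}|^{1/2}.$$

(ii) If $|G_1(s)|\le\sum_r v_r\,|s-s_r|^{-1}\mathbf 1_{|s-s_r|\le R}$ and $|G_2|\le\beta$, then

$$\int|G_1G_2|^{1/2}ds\le4\sqrt{\beta R}\,\sum_r\sqrt{v_r}.$$

## V. Wigner negativity for the infinite well: eigenstates

For an eigenstate,

$$u_n(x+y)u_n(x-y)=\frac{\cos2ny-\cos2nx}\pi .$$

There are just three sources, with weights $1/2\pi$ at $k=\pm2n$ and $-\pi^{-1}\cos2nx$ at $k=0$. They produce the two fins and the central spines seen in Ref. [4]. Their total weight is $M=1+2/\pi$.

Write $S=S_n+S_{n,\infty}$. The three translates of $S_n$ have disjoint supports, so Lemma 1(i) applies to each separately. For the second kernel, the boundary condition gives $K=u_n(x+\rho)u_n(x-\rho)=0$. By Lemma 1(ii), with $s_0=0$, it contributes $O(1)$. Since $\log\rho$ is integrable,

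$$\mathcal N^{(n)}=\frac4{\pi^2}\Big(1+\frac2\pi\Big)\log n+O(1)=\frac{A_G}2\log n+O(1). \tag{15}$$

## VI. Wigner negativity for the infinite well: wave packet solutions

We first evaluate the contributions from large and small distances, and then combine them.

### The wall contribution

Let $K_\nu=\sum_{k,j}w_{\nu,k,j}e^{-ik\rho}$. The derivation of Eqn. (9) applies to each family separately. Together with the boundary condition, it gives

$$K_{\pm1}=\varphi^*\big(\pm(x+\rho)\big)\,\varphi\big(\pm(x-\rho)\big),\qquad K_0=-K_1-K_{-1}.$$

Define $D(t)=\frac4{\pi^2}\sum_\nu\int_0^\pi|K_\nu|\,dx$. Treating the two halves of the well separately, we find

$$D(t)=\frac2{\pi^2}\big(|\varphi(0,t)|+|\varphi(\pi,t)|\big)\int_0^\pi\Big(|\varphi(z,t)|+|\varphi(-z,t)|+|\varphi(z,t)+\varphi(-z,t)|\Big)dz. \tag{16}$$

This is proportional to the amplitude of the traveling wave at the walls.

Since $\sum_\nu K_\nu=0$, Lemma 1(ii) and Eqn. (12) give $\|F[S_{n_0,\infty}]\|_1\lesssim1$. For the kernel $S_{N,n_0}$, replace each family by its tail centered at $2\nu n_0$. This again costs $O(1)$.

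Call the sum of these three tails $F_{wall}$. Their supports are disjoint. The error in Lemma 1(iii) integrates to $O(1)$, because $\mu\lesssim N$. Therefore

$$\|F[S_{N,\infty}]-F_{wall}\|_1\lesssim1,\qquad
\|F_{wall}\|_1=D(t)\log\frac{n_0}N+O(1),\qquad |F_{wall}|\lesssim\frac\mu N. \tag{17}$$

### The short-distance contribution

For $1\le R\le N$ and $b\ge2$, we claim that

$$\|F[S_R]\|_1=\frac4{\pi^2}\int_0^\pi\mu\log_+(R\rho)\,dx
+O\Big(1+\sum_{0<h<R}\big\langle N\|h\theta\|\big\rangle^{-b}\log\frac{3R}h\Big). \tag{18}$$

First discard the sources with $|k-2\nu n_0|>n_0/2$. By Eqn. (12), this changes both sides by $O((N/n_0)\log N)=O(1)$. Remaining sources from different families have disjoint supports.

Within a family, apply Lemma 2(i). The sum of absolute values gives the main term, by Lemma 1(i). For a pair whose values of $k$ differ by $h$, the bound $|S(u)|\lesssim\langle u\rangle^{-1}$ gives

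$$\int|S_R(u)S_R(u+h)|^{1/2}du\lesssim\log\frac{3R}{\langle h\rangle}\qquad(|h|<R).$$

The integral vanishes for $|h|\ge R$. Multiply by Eqn. (13) and sum over $(h,l)\ne(0,0)$. The terms with $h=0$ total $O(1)$, and the others give the sum in Eqn. (18).

### The collapsed phase

We measure the proximity of $t$ to fractional revivals by

$$E(\theta)=\sum_{h\ge1}\langle h/N\rangle^{-2}\big\langle N\|h\theta\|\big\rangle^{-2}\log(2+N/h).$$

**Theorem 1.** *At every time,*

$$\mathcal N(t)=A\log N+D(t)\log\frac{n_0}N-\Delta(t),\qquad -C\le\Delta(t)\le C\big(1+E(\theta)\big). \tag{19}$$

*The average of $|\Delta|$ over a revival period is bounded independently of $N$ and $n_0$. In particular, $|\Delta|\le\kappa$ outside a fraction $O(1/\kappa)$ of all times. If $\inf_{h\ge1}h\|h\theta\|>0$, as for every quadratic irrational $\theta$, then $\Delta=O_\theta(1)$.*

*Proof.* By Eqn. (17), $\mathcal N=\|F[S_N]+F_{wall}\|_1+O(1)$. The triangle inequality, Lemma 1(i), and Eqn. (14) give $\Delta\ge-C$.

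For the other direction, summing Eqn. (13) over $h$ and $l$ gives $\int Y^2dx\lesssim1+E$. By the Cauchy–Schwarz inequality, $\int\mu\,(1+|\log\rho|)\,dx\lesssim1+E$. Equations (14) and (18) now give

$$\|F[S_N]\|_1=A\log N+O(1+E).$$

By Lemma 2(ii) and Eqn. (17),

$$\iint|F[S_N]\,F_{wall}|^{1/2}\,ds\,dx\lesssim\int\mu^{1/2}Y\,dx\lesssim1+E .$$

Lemma 2(i) shows that the two norms add, up to this error. This proves Eqn. (19).

The mean of $\langle N\|h\theta\|\rangle^{-2}$ over $\theta$ is $O(1/N)$, so the mean of $E$ is $O(1)$.

Finally, suppose $\|h\theta\|\ge c/h$ for all $h\ge1$. The points $h\theta$ with $0\le h\le h_0$ are then $c/h_0$-separated modulo one. Hence

$$\sum_{1\le h\le h_0}\langle N\|h\theta\|\rangle^{-2}\lesssim \frac{h_0}{cN}.$$

Summing over dyadic blocks of $h$ gives $E\lesssim1/c$. ∎

### Fractional revivals and general times

At the exceptional times of Theorem 1, many sources lie over the same $x$ and interfere. Take coprime integers $a,q$ with $1\le q\le N$, and put

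$$\eta=N(q\theta-a),\qquad \delta=N\min_{0<h<q}\|h\theta\|,\qquad
\Lambda=\max\Big\{q,\ \min\Big(N,\frac q{|\eta|}\Big)\Big\}. \tag{20}$$

We take $\delta=\infty$ if $q=1$, and $\Lambda=N$ if $\eta=0$. At $\theta=a/q$ there are $q$ mini-packets [5,7]. The parameter $\eta$ measures the detuning from that time, and for $|\eta|\le1$ the mini-packets have width of order $1/\Lambda$.

A *cluster* $c=(\nu,\ell)$ is the set of sources in family $\nu$ with $ka+jq=\ell$. These sources line up exactly at $\theta=a/q$. Define

$$K_c=\sum_{\alpha\in c}w_\alpha e^{-ik\rho},\qquad
B(t)=\frac4{\pi^2}\sum_c\int_0^\pi|K_c|\,dx. \tag{21}$$

The triangle inequality and Eqn. (14) give $0\le D\le B\le A+O(1/\log N)$.

**Theorem 2.** *For every $t$, every such $a/q$, and every $b\ge2$,*

$$\mathcal N(t)=A\log q+B(t)\log\frac N\Lambda+D(t)\log\frac{n_0}N+O\big(1+|\eta|+\delta^{-b}\log q\big). \tag{22}$$

The proof is in Appendix B. The three terms come from distances below $q$, between $\Lambda$ and $N$, and between $N$ and $n_0$. Between $q$ and $\Lambda$, the sources in each cluster cancel. The theorem has three consequences.

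**(a) Fractional revivals.** At $\theta=a/q$ we have $\eta=0$, $\Lambda=N$, and $\delta\ge N/q$. Thus, uniformly in $a$ and in $q\le N/\log N$,

$$\mathcal N=A\log q+D\log\frac{n_0}N+O(1). \tag{23}$$

There are $q(q-1)/2$ cross-terms between mini-packets, each with weight of order $1/q$. Adding their absolute values would give a result of order $q$. They instead cancel down to a logarithm.

**(b) All times.** Given $V\ge1$, let $q$ be the least positive integer with $\|q\theta\|\le V/N$, and let $a$ be an integer nearest to $q\theta$. Dirichlet's approximation theorem gives $q\le N$. We have $|\eta|\le V$, and minimality gives $\gcd(a,q)=1$ and $\delta>V$. This yields the following errors in Eqn. (3), uniformly in $t$.

- For any Schwartz $f$, take $V=(\log N)^{1/b}$ with $b$ large. The error is $O_\epsilon((\log N)^\epsilon)$ for every $\epsilon>0$.
- For the Gaussian, $|w_\alpha|\lesssim e^{-Q_\alpha}$. The last factor in Eqn. (13) becomes $e^{-\pi^2N^2(h\theta+l)^2/4}$, so $\delta^{-b}$ can be replaced by $e^{-\delta^2}$ when $\delta\ge1$. For large $N$, take $V=\sqrt{\log\log N}$. The error is $O(\sqrt{\log\log N})$.
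- If $f$ is supported in $[-V,V]$, the left side of Eqn. (13) vanishes for $N|h\theta+l|>V$. The term containing $\delta$ is then absent, and the error is $O(1)$.

**(c) Fixed times.** *As $N\to\infty$ at fixed $t$, the ratio*

$$\frac{\mathcal N(t)-D(t)\log(n_0/N)}{\log N}$$

*tends to $A$ if and only if $t/T_{rev}$ is irrational with irrationality exponent two.* This condition means that $\|h\theta\|\ge c_\epsilon h^{-1-\epsilon}$ for every $\epsilon>0$ and all $h\ge1$, with $c_\epsilon>0$. It holds for almost every $t$.

If it holds, take $V=\sqrt{\log N}$ in (b). Then $q=N^{1-o(1)}$, and since $\Lambda\ge q$, the ratio tends to $A$. If $\theta$ is rational, the ratio tends to zero by (a).

In the remaining case, there are $\tau>2$ and infinitely many reduced fractions with $|\theta-a/q|\le q^{-\tau}$. Choose $N=q^{\tau/2}$. Then $|\eta|\le q/N$, $\Lambda=N$, and $\delta\ge N/q-1$. Along this sequence the ratio tends to $2A/\tau<A$.

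The negativity therefore distinguishes irrational times that have the same weak limit in Ref. [7].

### Comparison with random phases

A natural model of an uncorrelated collapsed state replaces $e^{-iE_nt}$ by independent uniform phases $\zeta_n$, keeping the same $a_n$.

**Theorem 3.** *For large $N$, the state $\sum_na_n\zeta_nu_n$ satisfies $\mathbb E\,\mathcal N\gtrsim\sqrt N$.*

*Proof.* At a fixed point of phase space, write

$$\Xi=P_W-\mathbb EP_W=\sum_{m\ne n}C_{mn}\zeta_m^*\zeta_n,\qquad C_{mn}=a_m^*a_nW[u_m,u_n],$$

with the $u_n$ restricted to the well. Then $\mathbb E\,\Xi^2=\sum_{m\ne n}|C_{mn}|^2$.

A term of $\mathbb E\,\Xi^4$ survives only if its four $n$ indices are a permutation of its four $m$ indices. Since $m\neq n$ in each factor, the permutation has no fixed point. There are nine such permutations, and by Cauchy–Schwarz each contributes at most $(\mathbb E\,\Xi^2)^2$. Hölder's inequality then gives

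$$\mathbb E|P_W|\ge\tfrac12\mathbb E|\Xi|\ge\tfrac16(\mathbb E\,\Xi^2)^{1/2}.$$

With the unitary Fourier transform, $|a_n|=|\hat g(n)-\hat g(-n)|$. Choose a bounded interval $I$ on which $|\hat f|$ is bounded below. Since $n_0/N\to\infty$, we have $|a_n|^2\gtrsim1/N$ for $n\in n_0+NI$.

Let $\pi/4\le x\le3\pi/4$, and let $p$ lie in the middle half of $n_0+NI$. There are $\gtrsim N$ pairs $m\ne n$ in that interval with $|2p-m-n|\le1/2$. For each of them, expanding the sines gives

$$W[u_m,u_n]=\pi^{-1}e^{i(n-m)x}S(2p-m-n)+O(1/n_0),$$

whose modulus is bounded below. Hence $\mathbb E|P_W|\gtrsim N^{-1/2}$ on a region of area $\gtrsim N$. ∎

By Theorem 1, the true evolution has $\mathcal N(t)\lesssim\log n_0$ at all times. When $n_0$ is at most a power of $N$, the packet therefore never comes close to the random-phase value.

## VII. Conclusions and discussion

We have found the growth of the Wigner negativity, with its sharp coefficient, for each regime pictured in Ref. [4]: eigenstates, collisions with a wall, fractional revivals, and collapse. The quadratic spectrum moves the sources rigidly and conserves their total weight, and the walls multiply that weight by a logarithm. The collapsed state thus retains strong phase correlations, even though its coarse-grained density is uniform.

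Some questions remain. We have not evaluated the bounded remainders, which matter for small packets such as the one plotted in Ref. [4], where $N\approx4.5$. The crossover coefficient $B(t)$ is given by the sum in Eqn. (21) and not in closed form. Packets with $n_0<N\log N$, including packets at rest, are not covered, because their three families can overlap.

## Appendix A: Estimates for trigonometric integrals

*Proof of Lemma 1.* Suppose that $|v(u)|\lesssim|u|^{-1}$ and $|v'(u)|\lesssim u^{-2}$. For any phase $\beta$, the function $|\sin(\rho u+\beta)|-2/\pi$ has a primitive of size $O(1/\rho)$. Integration by parts gives

$$\int_{|u|>1/\rho}\Big(|\sin(\rho u+\beta)|-\frac2\pi\Big)v(u)\,du=O(1). \tag{A1}$$

Take $v=\chi(u/R)/(\pi|u|)$, and use $|S|\le\rho/\pi$ on $|u|\le1/\rho$. This proves the first part of (i).

The function $H=H_{R,R'}$ vanishes for $|u|<R/4$. It satisfies $|H|\lesssim|u|^{-1}$ and $|H'|\lesssim u^{-2}$. Frullani's integral gives $\int|H|\,du=(2/\pi)\log(R'/R)$, which proves the second part of (i).

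For (ii), the weights are real, so

$$\sum w_\alpha S_{R,R'}(s-k)=\mathrm{Im}\Big\{e^{is\rho}\sum w_\alpha e^{-ik\rho}H(s-k)\Big\}.$$

Now use $\int|H(s-k)-H(s-s_0)|\,ds\le|k-s_0|\int|H'|\,du\lesssim|k-s_0|/R$.

For (iii), apply Eqn. (A1) with $v=|H|$. The region $|u|\le1/\rho$ contributes $O(1+\log_+(1/R\rho))$ to $\int|H|\,du$. ∎

*Proof of Lemma 2.* Let $z_1$ have the largest modulus. The difference in (i) is at most

$$2\sum_{r\ne1}|z_r|\le2\sum_{r\ne1}|z_1z_r|^{1/2}.$$

Part (ii) follows from subadditivity of the square root and $\int_{-R}^R|u|^{-1/2}du=4\sqrt R$. ∎

## Appendix B: Wigner negativity from clusters of sources

We prove Theorem 2. Write $Z=1+|\eta|$.

**Shape of a cluster.** Put

$$\lambda=\frac{\pi\eta}q,\qquad \sigma^2=\lambda^2+\frac1{4N^2},$$

$$x_c=\nu x_0+\frac{\pi\ell}q+\frac{2\nu n_0\lambda}N,\qquad
s_c=2\nu n_0+\frac{N\lambda(x-x_c)}{\sigma^2}.$$

Since $t=\pi a/q+\lambda/N$, completing the square in Eqn. (11) gives

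$$Q_\alpha=\sigma^2(k-s_c)^2+\frac{(x-x_c)^2}{4\sigma^2}\qquad(\alpha\in c). \tag{B1}$$

In each of the cases $|\eta|\le q/N$, $q/N\le|\eta|\le1$, and $|\eta|\ge1$, Eqn. (20) gives $\Lambda\sigma\asymp Z$. With $\varepsilon_c=\langle(x-x_c)/\sigma\rangle^{-2}$, it follows that

$$|w_\alpha|\lesssim\varepsilon_c^2\,\langle(k-s_c)/\Lambda\rangle^{-4}.$$

Because $a$ and $q$ are coprime, the members of a cluster are $(k,j)=(k_0+qr,\ j_0-ar)$ with $r\in\mathbb Z$. Since $\Lambda\ge q$,

$$\sum_{\alpha\in c}|w_\alpha|\,\big\langle(k-s_c)/\Lambda\big\rangle\lesssim\varepsilon_c^2\,\frac\Lambda q. \tag{B2}$$

The function $U=(\Lambda/q)\sum_c\varepsilon_c$ has period $\pi/q$. Using $\sum_c\varepsilon_c\lesssim1+q\sigma\lesssim Z$, we obtain

$$\mu\lesssim U\lesssim\frac{Z\Lambda}q,\qquad \int_0^\pi U\,dx=3\pi\Lambda\sigma\lesssim Z. \tag{B3}$$

Set $N'=\max(\Lambda,N/2Z)$, and decompose

$$S=S_q+S_{q,\Lambda}+S_{\Lambda,N'}+S_{N',N}+S_{N,\infty}.$$

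The last kernel is covered by Eqn. (17). The fourth contributes $O(\log2Z)$, by Lemma 1(i). We treat the first three in turn.

**Step 1: distances below $q$.** Use Eqn. (18) with $R=q$. The points $h\theta$ with $0\le h<q$ are $\delta/N$-separated modulo one. The error is therefore $O(1+\delta^{-b}\log q)$.

For the main term, divide the well into $q$ cells of length $\pi/q$. On the $r$th cell from the nearer wall,

$$|\log_+(q\rho)-\log q|\le1+\log(q/r).$$

By periodicity, the integral of $U$ over each cell is $O(Z/q)$. Summing over the cells and using Eqn. (14) gives

$$\|F[S_q]\|_1=A\log q+O(Z+\delta^{-b}\log q). \tag{B4}$$

**Step 2: distances between $q$ and $\Lambda$.** We show that

$$\|F[S_{q,\Lambda}]\|_1\lesssim Z. \tag{B5}$$

The range is empty unless $|\eta|<1$, so we may assume $\sigma\asymp1/\Lambda$.

Fix $x$ and a cluster, and write $k_r=k_0+qr$. Since $r^2\equiv r\pmod2$, the sign $(-1)^{jk}$ has a phase that is affine in $r$. The fringe phase in $W_0$ is also affine in $r$. Thus $w_\alpha$ is a sum of at most two terms of the form $e^{ir\xi_0}G(k_r)$, with $\xi_0$ real.

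Here $G$ is a constant multiple of one of the Schwartz envelopes in Eqn. (5), or of its conjugate. It is evaluated, up to an overall sign of the argument, at

$$\big(N(x-x_c)-\lambda(k-2\nu n_0),\ (k-2\nu n_0)/2N\big).$$

By Eqn. (B1), for real $s$,

$$|G(s)|+\Lambda|G'(s)|\lesssim\omega(s)\equiv\varepsilon_c\,\langle(s-s_c)/\Lambda\rangle^{-2}.$$

Split $S_{q,\Lambda}$ into the kernels $S_{R,2R}$ with $R=q,2q,4q,\ldots$ and $2R\le\Lambda$. One leftover kernel remains, which has bounded integral and contributes $O(1)$. We have

$$S_{R,2R}(u)=\frac{\sin\rho u}R\,\gamma(u/R),\qquad \gamma(u)=\frac{\chi(u/2)-\chi(u)}{\pi u}.$$

The function $\gamma$ is smooth, odd, and supported in $[-1,1]$. Its Fourier transform therefore satisfies $|\hat\gamma(v)|\lesssim\min(|v|,v^{-2})$.

Writing the sine as two exponentials, we must bound sums of the form

$$\Sigma_R=\sum_re^{ir\xi}\,G(k_r)\,\frac1R\,\gamma\Big(\frac{s-k_r}R\Big),$$

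where $\xi\in[-\pi,\pi]$ does not depend on $R$. Only $O(R/q)$ terms are non-zero. Replacing $G(k_r)$ by $G(s)$ thus costs $O(\omega(s)R/q\Lambda)$. Poisson summation in $r$ then gives

$$|\Sigma_R|\lesssim\frac{\omega(s)}q\left[\frac R\Lambda+\sum_{m\in\mathbb Z}\Big|\hat\gamma\Big(\frac Rq(\xi+2\pi m)\Big)\Big|\right].$$

The bracket has a bounded sum over $R=2^nq\le\Lambda$, uniformly in $\xi$. Indeed, the first term is geometric. The term $m=0$ gives at most a constant times $\sum_n\min(2^n|\xi|,(2^n\xi)^{-2})=O(1)$. The other terms give at most a constant times $\sum_n\sum_{m\ne0}(2^nm)^{-2}=O(1)$.

Integrating over $s$ leaves $O(\varepsilon_c\Lambda/q)$. Summing over clusters and integrating over $x$ proves Eqn. (B5), by Eqn. (B3).

**Step 3: distances between $\Lambda$ and $N'$.** If $N'=\Lambda$, set $F_{mid}=0$. Otherwise $N'=N/2Z$ and $|\eta|>q/N$, so $\sigma^2\le2\lambda^2$.

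Replace each cluster by its tail centered at $s_c$. By Lemma 1(ii) and Eqns. (B2) and (B3), this costs $O(Z)$.

Next, at each $x$, discard the clusters with $|s_c-2\nu n_0|>n_0/2$. For these, $|x-x_c|/\sigma>n_0/2N\ge\frac12\log N$. Hence

$$|K_c|\lesssim\frac{\varepsilon_c\Lambda}{q\log^2N}.$$

Their contributions to the norm and to $B\log(N'/\Lambda)$ are both $O(Z)$.

Let $F_{mid}$ be the sum of the remaining tails, each of which is supported within $N'/2$ of its center. Centers from different families are at least $n_0$ apart. Within a family, adjacent centers are separated by

$$\frac{\pi N|\lambda|}{q\sigma^2}\ge\frac N{2|\eta|}\ge N'.$$

The supports are therefore disjoint. By Eqn. (B3), the errors in Lemma 1(iii) total at most a constant times

$$\int_0^\pi U\Big(1+\log_+\frac1{\Lambda\rho}\Big)dx\lesssim Z+\frac{\sup U}\Lambda\lesssim Z .$$

Since $N/N'\le2Z$ and $B$ is bounded, we obtain in both cases

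$$\|F[S_{\Lambda,N'}]-F_{mid}\|_1\lesssim Z,\qquad
\|F_{mid}\|_1=B\log\frac N\Lambda+O(Z),\qquad |F_{mid}|\lesssim\frac1q. \tag{B6}$$

The last bound uses $|K_c|\lesssim\Lambda/q$ and $|H_{\Lambda,N'}|\lesssim1/\Lambda$.

**Step 4: adding the contributions.** We have shown that

$$\mathcal N=\|F[S_q]+F_{mid}+F_{wall}\|_1+O(Z).$$

Equations (17) and (B3) give $|F_{wall}|\lesssim Z\Lambda/qN$. At each $x$, Lemma 2(ii) now gives

$$\int|F[S_q]\,F_{mid}|^{1/2}ds\lesssim Y,\qquad
\int|F[S_q]\,F_{wall}|^{1/2}ds\lesssim\sqrt Z\,Y .$$

When $F_{mid}\ne0$ we have $N'=N/2Z$, and Eqn. (B2) also gives

$$\int|F_{mid}\,F_{wall}|^{1/2}ds\lesssim\sqrt{\frac{N'Z\Lambda}{qN}}\ \sum_c|K_c|^{1/2}\lesssim U .$$

All three bounds integrate over $x$ to $O(Z)$. By Lemma 2(i), the three norms add up to this error. Equations (B4), (B6), and (17) then give Eqn. (22). ∎
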